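\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sX}{\mathsf{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spl}{Spl}
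\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}

\title{Birational classification of moduli of complexes on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the birational geometry of moduli spaces of objects in the derived category of a rational surface. On a weak del Pezzo surface, we prove that every irreducible component of the moduli space of simple complexes is either rational, or birational to the product of an affine space with the space of pairs of $n\times n$ matrices up to conjugation, where $n$ divides the class of the complexes. No stability or smoothness is assumed. In particular, components of primitive class are rational; this applies to Bridgeland moduli spaces and to moduli spaces of one-dimensional sheaves. On a del Pezzo surface the same description holds for all components of all Brill--Noether loci.
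\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces attached to a rational surface have long been expected to be rational, or very nearly so. Several results support this expectation and indicate its proper form:

\begin{itemize}
\item Costa and Mir\'o-Roig \cite{CM02} established rationality for moduli spaces of stable rank-two bundles with large second Chern class on rational surfaces.

\item Aprodu, Costa and Mir\'o-Roig \cite{ACM} showed that in rank two every irreducible component is at least stably rational, whatever the Chern classes and the polarization. In this generality the moduli spaces can be disconnected \cite{CH}.

\item Schofield \cite{SchP2} proved that moduli spaces of stable bundles of any rank on $\PP^2$ are birational to spaces of tuples of $n\times n$ matrices up to simultaneous conjugation.
\end{itemize}

Vector bundles account for only a part of the moduli spaces that a surface carries. There are also the spaces of one-dimensional sheaves \cite{LP}, the Brill--Noether loci \cite{CM10}, \cite{CHR}, and the spaces of Bridgeland stable complexes \cite{AB}, which on the plane give birational models of the spaces of sheaves \cite{ABCH}, \cite{LZ}. All of them lie in the moduli space $\Spl_X$ of simple complexes on the surface $X$. It is therefore natural to ask what the irreducible components of $\Spl_X$, and of its Brill--Noether loci, look like birationally.

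We answer this question for del Pezzo surfaces. Let $Z(n)$ be the field of rational invariants of two $n\times n$ matrices under conjugation. In Theorem \ref{thm:main} we prove that if $-K_X$ is nef and big, then the function field of \emph{every} irreducible component of $\Spl_X$ is purely transcendental over the ground field or over some $Z(n)$, with $n$ dividing the class of the objects in the Grothendieck group. The component may be non-reduced or of excess dimension, and its objects may have any number of cohomology sheaves. The theorem holds on an arbitrary rational surface under a condition on the curves supporting the torsion of the cohomology sheaves. Some condition is needed as soon as nine general points of the plane are blown up, see Example \ref{ex:nine}. In Theorem \ref{thm:BN} we obtain the same description for all components of all Brill--Noether loci on a del Pezzo surface, in every rank. This contrasts with the case of curves, where such loci are typically of general type.

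It follows that all these components are unirational, and that they are rational when the class is primitive, or more generally has divisibility at most $5$ (Corollaries \ref{cor:rational} and \ref{cor:picard}). We do not settle the rationality of $Z(n)$ for arbitrary $n$. Our results show that this classical problem is the only remaining obstacle.

The proof extends the idea, used in \cite{ACM} and going back to Br\^\i nz\u anescu and Stoia, of presenting a bundle as a canonical extension. We take a generic object apart by canonical exact triangles, chosen so that deformations of the two outer terms always lift to the middle one. Passing to the derived category is what makes this possible for torsion sheaves: we twist by the canonical bundle until the sections are about to disappear, and take the cone of the evaluation map. These triangles are constructed in section \ref{sec:extensions}.

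To obtain birational rather than stably birational statements, we have to keep track of automorphisms when the pieces are put back together. This is done in section \ref{sec:gerbes}, by a generic version of the reduction algorithm for matrix problems \cite{Drozd}. It is modelled on Schofield's theorem for quivers \cite{SchQ}, and it uses gerbes and weights in the manner of King--Schofield \cite{KS} and Hoffmann \cite{Hoff}. The main theorems are deduced in section \ref{sec:structure}.

\medskip

\noindent {\bf Notation:} The ground field $k$ is algebraically closed of characteristic zero, and $\Omega$ denotes an arbitrary algebraically closed extension of $k$. Throughout, $X$ is a smooth projective rational surface with canonical bundle $K=K_X$. Irreducible components carry the reduced structure. The group $K_0(X)$ is identified with $\ZZ\oplus\mathrm{Pic}(X)\oplus\ZZ$ by rank, determinant and Euler characteristic. The \emph{divisibility} of a nonzero element of a lattice is the largest integer dividing it.

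\section{Background}
\label{sec:background}

We first recall what we need about moduli of complexes. Let $\fM_X$ be the stack of objects $E$ of the bounded derived category of $X$ with $\Ext^i(E,E)=0$ for $i<0$. Such an object is \emph{simple} if its only endomorphisms are the scalars.

\begin{thm}[\cite{Inaba}, \cite{Lieblich}]
The stack $\fM_X$ is algebraic, locally of finite type and locally quasi-separated. The simple objects form an open substack, which is a $\Gm$-gerbe over an algebraic space $\Spl_X$.
\end{thm}

Coherent sheaves also form an open substack of $\fM_X$. A complex $E$ with cohomology sheaves $H^i$ determines classes $\xi_i\in\Ext^2(H^i,H^{i-1})$. On a surface these data describe $E$ completely; compare \cite{IU}.

\begin{lem}
\label{lem:postnikov}
Let $S$ be a noetherian affine $k$-scheme, let $H^i$ be finitely many $S$-flat coherent sheaves on $X\times S$, and let $\xi_i\in\Ext^2(H^i,H^{i-1})$. Then the system $(H^i,\xi_i)$ comes from a complex. Every isomorphism between the systems of two complexes of this kind comes from an isomorphism of the complexes.
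\end{lem}

\proof
The relative complexes $R\Hom(H^i,H^j)$ are perfect of amplitude $[0,2]$ on $S$, so $\Ext^p(H^i,H^j)=0$ for $p\ge3$. Hence
\[
\Hom(H^i[-i],(\tau_{<i}E)[1])\longrightarrow\Ext^2(H^i,H^{i-1})
\]
is bijective. We construct the truncations $\tau_{\le i}E$ one after another as cones, and extend isomorphisms by completing morphisms of triangles.
\endproof

By a \emph{gerbe} we mean an algebraic stack $\cG$ which is a gerbe over a finitely generated extension $\kappa(\cG)$ of $k$, and whose geometric stabilizer $H$ is a linear algebraic group. We put
\[
\dim\cG=\mathrm{trdeg}_k\,\kappa(\cG)-\dim H.
\]
Every point of the stacks we consider has a residual gerbe \cite[Appendix B]{Rydh}. The residual gerbe at the generic point of an integral stack is its \emph{generic gerbe}. We write $\cG\boxtimes\cG'$ for the restriction of $\cG\times_k\cG'$ to the fraction field of $\kappa(\cG)\otimes_k\kappa(\cG')$. Rigidifying $\cG$ along the unipotent radical of $H$ gives its \emph{reductive quotient} $\overline\cG$, see \cite[Appendix A]{AOV}.

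Vector bundles on $\cG$ form an abelian category of finite length. A bundle is \emph{irreducible} if it is a simple object of this category. Irreducible bundles descend to $\overline\cG$, where the category is semisimple and higher cohomology vanishes.

A morphism of gerbes is \emph{full} if, for all $\Omega$, every isomorphism between the images of two $\Omega$-points lifts.

\begin{lem}
\label{lem:full}
Let $f:\cG'\to\cG$ be full. Then $\kappa(\cG')=\kappa(\cG)$. If the kernel of $f$ on stabilizers is unipotent, then $\overline{\cG'}\cong\overline\cG$. If it is trivial, then $f$ is an isomorphism.
\end{lem}

\proof
Two embeddings of $\kappa(\cG')$ in $\Omega$ which agree on $\kappa(\cG)$ give points with isomorphic images, so they are equal. In characteristic zero this forces the fields to coincide. The rest follows because $f$ is surjective on stabilizers.
\endproof

An \emph{object} will mean a nonzero object $E$ of $\fM_X(\Omega)$ for some $\Omega$, and $\cG_E$ denotes the residual gerbe at the corresponding point. Its stabilizer is $\Aut(E)$. We call $E$ \emph{generic} if this point is the generic point of an irreducible component of $\fM_X$.

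\medskip

We finish with the fields $Z(n)=k(\mathfrak{gl}_n\oplus\mathfrak{gl}_n)^{\GL_n}$, which have transcendence degree $n^2+1$.

\begin{defn}
A finitely generated extension of $k$ is \emph{of matrix type $1$} if it is purely transcendental over $k$. For $n\ge2$ it is \emph{of matrix type $n$} if it is purely transcendental over a copy of $Z(n)$. The same words are used for a variety with this function field.
\end{defn}

\begin{thm}
\label{thm:known}
The field $Z(n)$ is rational over $k$ for $n\le5$, and stably rational for every divisor $n$ of $420$.
\end{thm}

\proof
The case $n=2$ is classical. See \cite{For3}, \cite{For4} for $n=3,4$ and \cite{Belmans} for $n=5$. The second assertion combines \cite{BL} with \cite{SchC}.
\endproof

\section{Standard gerbes and their numerical invariants}
\label{sec:gerbes}

In this section we single out a class of gerbes which is preserved by the passage from two objects to their generic extension. It is built from three kinds of \emph{atoms}. Each atom has a \emph{size} $m$ and a tautological bundle $\cT$ of rank $m$.

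\medskip

{\em The atom $\sA_m$}, $m\ge1$, is $B\GL_m$.

\medskip

{\em The atom $\sB_m$}, $m\ge2$, is the generic gerbe of $[\mathfrak{sl}_m/\GL_m]$. Its stabilizer is $\Gm^m$. If $x$ is the tautological endomorphism, then $\End(\cT)=\mathfrak t\oplus\mathfrak r$, where $\mathfrak t$ and $\mathfrak r$ are the kernel and the image of $\mathrm{ad}\,x$.

\medskip

{\em The atom $\sC_m$}, $m\ge2$, is the generic gerbe of the total space of $\mathfrak r$ over $\sB_m$. Its stabilizer is $\Gm$. The generic gerbe of $[\mathfrak{gl}_m^{\oplus2}/\GL_m]$ is that of the bundle $\cO\oplus\mathfrak t$ over $\sC_m$, on which the stabilizer acts trivially. Therefore
\begin{equation}
\label{eqn:Z}
Z(m)\cong\kappa(\sC_m)(t_0,\ldots,t_m),\qquad \dim\sC_m=m^2-m-1.
\end{equation}

\begin{defn}
A \emph{standard gerbe} is a gerbe $\cG$ together with an isomorphism
\[
\overline\cG\cong\Spec k(t_1,\ldots,t_e)\boxtimes\sX_1\boxtimes\cdots\boxtimes\sX_s,\qquad s\ge 1,
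\]
where the $\sX_i$ are atoms, of sizes $m_i$ and with tautological bundles $\cT_i$. Its invariants are
\[
e(\cG)=e,\qquad N(\cG)=\sum m_i,\qquad g(\cG)=\gcd(m_i).
\]
Put $\cT=\bigoplus\cT_i$. A representation of the stabilizer is \emph{linear} if all its composition factors occur in the geometric fibre of $\cT$, and \emph{quadratic} if they all occur in that of $\End(\cT)$. A bundle on $\cG$ is linear, or quadratic, if its geometric fibre is.
\end{defn}

\begin{lem}
\label{lem:irreducible}
The bundles $\cT_i$, and $\Hom(\cT_i,\cT_j)$ for $i\ne j$, are irreducible.
\end{lem}

\proof
The first case follows from the second by adding an atom $\sA_1$. Put $a=m_i$ and $b=m_j$. A subbundle $W\subset\Hom(\cT_i,\cT_j)$ descends to $\Spec F\boxtimes\sX_i\boxtimes\sX_j$, where $F$ is the field of the remaining factors. Every atom of size $m$ receives a morphism from the generic gerbe of $[\mathfrak{gl}_m^{\oplus2}/\GL_m]$, compatible with the tautological bundles. Pulling $W$ back and saturating, we get a $\GL_a\times\GL_b$-equivariant coherent subsheaf $\mathcal W$ of $\Hom(F^a,F^b)\otimes\cO$ on the affine space $\mathfrak{gl}_a^{\oplus2}\oplus\mathfrak{gl}_b^{\oplus2}$ over $F$.

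The rank of $\mathcal W$ is the alternating sum of the dimensions of the spaces $\mathrm{Tor}_p(\mathcal W,\cO_0)$. These are representations of $\GL_a\times\GL_b$ on which a pair of scalars $(\lambda,\mu)$ acts by $\lambda^{-1}\mu$. Now $\GL_m$ contains elements $u,v$ with $u^m=v^m=1$ and $uv=\zeta vu$, where $\zeta$ is a primitive $m$-th root of unity. Using such elements in both factors, we make each of these representations a module over $M_a(F)\otimes M_b(F)$. Hence $ab$ divides $\rk W$.
\endproof

Homomorphisms of bundles commute with extension of the field $\kappa(\cG)$. By semisimplicity, an irreducible linear bundle is therefore one of the $\cT_i$, and an irreducible quadratic bundle is a summand of some $\Hom(\cT_i,\cT_j)$. In particular,
\begin{equation}
\label{eqn:rank}
g(\cG)\ \text{ divides the rank of every linear bundle on }\cG.
\end{equation}

\begin{prop}
\label{prop:reduction}
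Let $\cG$ be a standard gerbe, let $\cV\to\cG$ be a torsor under a quadratic vector bundle $W$, and let $\cG'$ be the generic gerbe of $\cV$. Then $\cG'$ has a standard structure such that $e(\cG')\ge e(\cG)$, $N(\cG')\le N(\cG)$, and the pullback of $\cT$ is linear.
\end{prop}

The last property implies that linear and quadratic bundles on $\cG$ remain so on $\cG'$. By (\ref{eqn:rank}) it also implies that $g(\cG')$ divides $g(\cG)$.

\proof
We use induction on $N=N(\cG)$ and, for fixed $N$, on $\rk W$. If $W$ has a proper nonzero subbundle $W'$, we apply the induction hypothesis first to $\cV/W'$, and then to the $W'$-torsor $\cV$ over the generic gerbe of $\cV/W'$. So we assume that $W$ is irreducible.

\medskip
{\em Step 1.} We remove the unipotent radical $U$ of the stabilizer $H$. It acts trivially on $W$, hence it acts on the fibre of $\cV$ by translations, through a homomorphism $U\to W$. The image is a subbundle, so it is $0$ or $W$.

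If the image is $W$, then $U$ is transitive on the fibre. Thus $\cV$ is a gerbe over $\kappa(\cG)$, and its stabilizer surjects onto $H/U$ with unipotent kernel. Then $\overline{\cG'}=\overline\cG$ and we are done.

If the image is $0$, then $\cV$ descends to $\overline\cG$, where every torsor under a vector bundle is trivial. This descent does not change $\overline{\cG'}$. From now on $\cG=\overline\cG$, and $\cV=W$ is an irreducible summand of $\Hom(\cT_i,\cT_j)$.

\medskip
{\em Step 2.} Suppose that $i=j$. If $H$ acts trivially on $W$, then $W=\cO$ and $\cG'$ is obtained by adding one variable. This always happens if $\sX_i=\sC_m$. Otherwise there are two cases. If $\sX_i=\sA_m$, then $W=\mathfrak{sl}_m$, and $\cG'$ is obtained by replacing $\sA_m$ with $\sB_m$. If $\sX_i=\sB_m$, then $W\subset\mathfrak r$. The weights of $\mathfrak r$ are distinct, and they are permuted transitively by the Galois group $S_m$ of the characteristic polynomial of $x$. So $W=\mathfrak r$, and $\cG'$ is obtained by replacing $\sB_m$ with $\sC_m$.

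\medskip
{\em Step 3.} Suppose that $i\ne j$. Then $W=\Hom(\cT_i,\cT_j)$ by Lemma \ref{lem:irreducible}. Put $a=m_i$, $b=m_j$, and let $\cG_0$ be obtained from $\cG$ by replacing $\sX_i,\sX_j$ with $\sA_a,\sA_b$. By the definition of the atoms, we recover $\cG$ from $\cG_0$ in at most four operations, each of which takes the generic gerbe of a subbundle of $\End(\cT)$. Both $\cT$ and $W$ come from $\cG_0$. Hence $\cG'$ can also be obtained by first taking the generic gerbe $\cG_0'$ of $W$ over $\cG_0$, and then performing the pullbacks of these operations.

The group $\GL_a\times\GL_b$ has an open orbit in $\Hom(k^a,k^b)$, whose stabilizer has reductive quotient $\GL_{\min(a,b)}\times\GL_{|a-b|}$. So $\cG_0'$ is standard, with $\sA_a\boxtimes\sA_b$ replaced by $\sA_{\min(a,b)}\boxtimes\sA_{|a-b|}$ (the second factor is omitted if $a=b$), and the pullback of $\cT$ is linear. We have $e(\cG_0')=e(\cG)$ and $N(\cG_0')=N-\min(a,b)<N$. The induction hypothesis now applies to each of the remaining operations in turn.
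\endproof

In view of (\ref{eqn:Z}), we shall have to know that enough variables are available at the end. This is ensured by a congruence.

\begin{defn}
A standard gerbe $\cG$ is \emph{balanced} if $\dim\cG\equiv c \pmod{g(\cG)^2}$ for some $c$ with $0\le c\le e(\cG)$. An object $E$ is \emph{good} if $\cG_E$ has a balanced standard structure for which every simple left $\End(E)$-module is a linear representation of $\Aut(E)$. We then fix such a structure and write $g(E)=g(\cG_E)$.
\end{defn}

\begin{lem}
\label{lem:type}
Let $\cG$ be a balanced standard gerbe with stabilizer $\Gm$. Then $\kappa(\cG)$ is of matrix type $g(\cG)$.
\end{lem}

\proof
There is a single atom, and it is $\sA_1$ or $\sC_n$. In the first case $\kappa(\cG)$ is rational. In the second case $g(\cG)=n\ge2$ and $\dim\cG=e+n^2-n-1$. Thus $e-c$ is nonnegative and congruent to $n+1$ modulo $n^2$. It follows that $e\ge n+1$, and we conclude by (\ref{eqn:Z}).
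\endproof

\begin{lem}
\label{lem:bimodule}
Let $E_1,\ldots,E_s$ be good objects and $\cG=\cG_{E_1}\boxtimes\cdots\boxtimes\cG_{E_s}$. For $i\ne j$ let $W^p_{ij}$ be the bundle on $\cG$ formed by the groups $\Ext^p$ from the $i$-th universal object to the $j$-th.
\begin{itemize}
\item[(a)] The class of $E_i$ in $K_0(X)$ is divisible by $g(E_i)$.
\item[(b)] The bundle $W^p_{ij}$ is quadratic, and its rank is divisible by $g(E_i)g(E_j)$.
\item[(c)] The generic gerbe $\cG'$ of any direct sum $W$ of such bundles is standard and balanced. Linear bundles on $\cG$ pull back to linear bundles, and $g(\cG')$ divides every $g(E_i)$.
\end{itemize}
\end{lem}

\proof
(a) For $G\in D^b(X)$ the spaces $\Ext^p(G,E_i)$ are left $\End(E_i)$-modules, so they form linear bundles. By (\ref{eqn:rank}), $g(E_i)$ divides $\chi(G,E_i)$. The Euler form of a rational surface is unimodular, and the claim follows.

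(b) The fibre of $W^p_{ij}$ is a bimodule over the two endomorphism algebras. Its composition factors are $S_j\otimes S_i^*$ for simple left modules $S_i,S_j$. By Lemma \ref{lem:irreducible}, the composition factors of the bundle are of the form $\Hom(\cT',\cT'')$, where $\cT'$ belongs to an atom of $\cG_{E_i}$ and $\cT''$ to an atom of $\cG_{E_j}$.

(c) Proposition \ref{prop:reduction} gives everything except the congruence. Let $c_i$ be the integer attached to $\cG_{E_i}$. By (b),
\[
\dim\cG'=\sum\dim\cG_{E_i}+\rk W\equiv\sum c_i\pmod{g(\cG')^2},
\]
and $0\le\sum c_i\le e(\cG)\le e(\cG')$.
\endproof

\begin{ex}
\label{ex:good}
The following objects are good.

(a) A sum $\bigoplus G_i^{\oplus m_i}$ of pairwise non-isomorphic simple sheaves defined over $k$. The atoms are the $\sA_{m_i}$, and the dimension of the gerbe is $-\sum m_im_j\dim\Hom(G_i,G_j)$. We take $c=0$.

(b) A generic zero-dimensional sheaf of length $m$ on $X$. It is the structure sheaf of $m$ distinct generic points, by \cite{EL}. Its gerbe depends only on $k(X)$, so it is the gerbe of a generic pair of commuting $m\times m$ matrices. This is $\Spec k(t_0,\ldots,t_m)\boxtimes\sB_m$, with $\sA_1$ in place of $\sB_m$ if $m=1$. It has dimension $m$, and we take $c=m$.

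(c) A generic sheaf on $\PP^1$, for which the same definitions make sense. It is either a bundle $\cO(r)^{\oplus p}\oplus\cO(r-1)^{\oplus q}$, as in (a), or the structure sheaf of $m$ distinct generic points. In the second case the gerbe is $\Spec k(t)\boxtimes\sB_m$, with the same convention for $m=1$, and it has dimension $0$.
\end{ex}

\section{Canonical extensions of generic sheaves}
\label{sec:extensions}

Our aim here is to prove that generic sheaves are good, under a hypothesis on their torsion. An exact triangle $E'\to E\to E''\to E'[1]$ is called \emph{canonical} if it is produced from $E$ by a rule compatible with isomorphisms and with $k$-embeddings of the fields $\Omega$.

\begin{prop}
\label{prop:triangle}
Let $E$ be a generic object, and let $E'\to E\to E''\to E'[1]$ be a canonical triangle of objects such that
\begin{equation}
\label{eqn:vanishing}
\Ext^i(E',E'')=0\ \text{ for } i\le0,\qquad \Ext^i(E'',E')=0\ \text{ for } i\ne0,1.
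\end{equation}
Then $E'$ and $E''$ are generic. If they are good, so is $E$.
\end{prop}

\proof
Conditions (\ref{eqn:vanishing}) define an open substack $\mathfrak U\subset\fM_X\times\fM_X$. On it the complexes $R\Hom(E'',E')$ form a perfect complex of amplitude $[0,1]$. The associated vector bundle stack $\mathfrak E\to\mathfrak U$ parametrizes the extensions. It is smooth over $\mathfrak U$, with fibres $[\Ext^1(E'',E')/\Hom(E'',E')]$, the action being trivial.

Let $\mu:\mathfrak E\to\fM_X$ send an extension to its middle term. As for Quot schemes, the relative tangent space of $\mu$ is $\Hom(E',E'')$, and the relative automorphisms are given by $\Ext^{-1}(E',E'')$. Both vanish, so $\mu$ is injective on stabilizers and has discrete fibres.

Let $\xi$ be the point of $\mathfrak E$ defined by our triangle. Since $E$ is generic, a generization of $\xi$ lies in the same fibre of $\mu$, and so it equals $\xi$. Hence $\xi$ is a generic point of $\mathfrak E$. By smoothness it lies over a generic point of $\mathfrak U$, which proves the first assertion.

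Every geometric point over $\xi$ is the canonical triangle of its middle term. Therefore the morphism from the residual gerbe $\cG_\xi$ to $\cG_E$ is full, and it is an isomorphism by Lemma \ref{lem:full}. Let $\cG'$ be the generic gerbe of the bundle $\Ext^1(E'',E')$ over $\cG_{E'}\boxtimes\cG_{E''}$. Then $\cG_\xi\to\cG'$ is full, with kernel the vector group $\Hom(E'',E')$. If $E'$ and $E''$ are good, parts (b) and (c) of Lemma \ref{lem:bimodule} show that $\cG_E$ is standard and balanced.

Finally, let $\Aut(E)$ act by composition on the left in the exact sequence
\[
\Hom(E,E')\to\End(E)\to\Hom(E,E'').
\]
The outer terms are modules over $\End(E')$ and $\End(E'')$, so they are linear by Lemma \ref{lem:bimodule}(c). Then $\End(E)$ is linear, and so are all its simple modules.
\endproof

\begin{rmk}
\label{rmk:functors}
Being generic and being good are unaffected by shifts and by twists with line bundles. Let $f:X\to Y$ be a birational morphism of smooth surfaces, or a $\PP^1$-bundle over $\PP^1$. Then $Lf^*$ is fully faithful, so it preserves residual gerbes and endomorphism algebras. Thus $V$ is good if and only if $Lf^*V$ is, and $V$ is generic if $Lf^*V$ is. If $f$ contracts a $(-1)$-curve $C$, then the bundles pulled back from $Y$ are exactly those which are trivial on $C$. This is an open condition, so the pullback of a generic bundle is generic.
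\end{rmk}

In what follows, a triangle with a zero term is simply omitted.

\subsection{The torsion-free case}

\begin{lem}
\label{lem:hirzebruch}
Generic vector bundles on a Hirzebruch surface are good.
\end{lem}

\proof
Let $\pi:X\to\PP^1$ be the ruling and $C_0$ a section. We prove the statement for all generic sheaves $V$ such that $\pi_*V(-dC_0)=0$ for $d\gg0$. Take the largest $d$ for which this direct image is nonzero; for a bundle, this is the invariant $d_V$ of \cite{ACM}. After a twist we may assume that $d=0$. The resolution of the relative diagonal gives a triangle
\[
\pi^*R\pi_*(V(-C_0))\otimes L\to\pi^*R\pi_*V\to V
\]
for some line bundle $L$. Since $\pi_*V(-C_0)=0$, its cohomology sequence shows that the evaluation map is injective. We obtain a canonical extension
\[
0\to\pi^*\pi_*V\to V\to V''\to0.
\]

Here $\pi_*V''=0$, because $R\pi_*\pi^*$ is the identity. Locally over $\PP^1$, a line bundle of negative fibre degree is a subbundle of a trivial bundle. So the twist of $V''$ by any such line bundle also has zero direct image. By adjunction and Serre duality,
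\[
\Hom(\pi^*\pi_*V,V'')=0,\qquad \Ext^2(V'',\pi^*\pi_*V)=\Hom(\pi^*\pi_*V,V''\otimes K)^*=0.
\]

Proposition \ref{prop:triangle} applies. The sheaf $\pi^*\pi_*V$ is generic, hence good by Remark \ref{rmk:functors} and Example \ref{ex:good}(c). The sheaf $V''$ is generic, satisfies our hypothesis, and is a proper quotient of $V$. We repeat the construction with $V''$. The process stops because $V$ is noetherian.
\endproof

\begin{lem}
\label{lem:torsionfree}
Generic torsion-free sheaves on $X$ are good.
\end{lem}

\proof
Let $V$ be such a sheaf and $T=V^{**}/V$. The canonical triangle $T[-1]\to V\to V^{**}$ satisfies (\ref{eqn:vanishing}), because $\Ext^i(T,V^{**})=0$ for $i\le1$ and $\Ext^i(V^{**},T)=0$ for $i\ne0$. By Proposition \ref{prop:triangle} and Example \ref{ex:good}(b), we may assume that $V$ is locally free.

If $X=\PP^2$, we pull $V$ back to the blowup of a point. Otherwise $X$ is an iterated blowup of a Hirzebruch surface, and we argue by induction on the number of blowups, starting from Lemma \ref{lem:hirzebruch}. Let $C$ be the last exceptional curve and write $V|_C=\bigoplus\cO_C(a_i)$. Let $a$ and $b$ be the smallest and the largest of the $a_i$. If $a=b$, then $V(aC)$ is trivial on $C$, and we conclude by Remark \ref{rmk:functors}.

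If $a<b$, let $h$ be the multiplicity of $a$, and consider the elementary transformation
\[
0\to V'\to V\to\cO_C(a)^{\oplus h}\to0.
\]
The restriction of the bundle $V'$ to $C$ sits in an exact sequence
\[
0\to\cO_C(a+1)^{\oplus h}\to V'|_C\to\bigoplus_{a_i>a}\cO_C(a_i)\to0,
\]
so its summands have degrees between $a+1$ and $b$. Consequently $\Hom(V',\cO_C(a))=0$ and
\[
\Ext^2(\cO_C(a),V')=\Hom(V',\cO_C(a-1))^*=0.
\]
We finish by induction on $b-a$, using Proposition \ref{prop:triangle} and Example \ref{ex:good}(a).
\endproof

\subsection{The case of sheaves with torsion}

\begin{defn}
An integral curve $C\subset X_\Omega$ is \emph{admissible} if $K\cdot C<0$, or if $C$ is a smooth rational curve with $C^2=-2$. An object is \emph{admissible} if every integral curve in the support of the torsion of its cohomology sheaves is admissible.
\end{defn}

If $X$ is a weak del Pezzo surface, that is, if $-K$ is nef and big, then all curves are admissible, by the Hodge index theorem and adjunction.

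\begin{thm}
\label{thm:sheaves}
Every generic admissible coherent sheaf on $X$ is good.
\end{thm}

\proof
Let $F$ be such a sheaf. If $T\subset F$ is the largest subsheaf of dimension at most $0$, or at most $1$, then $\Hom(T,F/T)=0$ and $\Ext^2(F/T,T)=\Hom(T,(F/T)\otimes K)^*=0$. By Proposition \ref{prop:triangle} and Lemma \ref{lem:torsionfree}, it is enough to treat torsion sheaves.

For a generic admissible torsion sheaf $F$ we shall construct a proper quotient $Q$ with the following property: either $Q=0$ and $F$ is good, or $Q$ is generic and $F$ is good whenever $Q$ is. Quotients of $F$ are admissible and $F$ is noetherian, so this proves the theorem. If $F$ has a zero-dimensional subsheaf, we divide by the largest one and use Example \ref{ex:good}(b). So we assume that $F$ is pure of dimension one.

\medskip
{\em Case 1.} The support of $F$ contains a $(-2)$-curve $C$, necessarily defined over $k$. The largest subsheaf of $F$ which is an $\cO_C$-module is a nonzero vector bundle on $C$. Let $G^{\oplus h}$, with $G=\cO_C(a)$, be its part of highest degree, and put $Q=F/G^{\oplus h}$. The map $\Hom(G,G^{\oplus h})\to\Hom(G,F)$ is bijective and $\Ext^1(G,G)=0$, so $\Hom(G,Q)=0$. Since $G\otimes K^{-1}\cong G$, Serre duality gives $\Ext^2(Q,G)=0$. Proposition \ref{prop:triangle} and Example \ref{ex:good}(a) show that $Q$ is as required.

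\medskip
{\em Case 2.} Every curve in the support of $F$ has negative canonical degree. Then $K^{-1}$ is ample on the support. As $F$ is pure, $H^0(F\otimes K^j)$ vanishes for $j\gg0$, and it is nonzero for $j\ll0$. Take the largest $j$ for which it is nonzero, and put $L=K^{-j}$. Then
\begin{equation}
\label{eqn:last}
h:=\dim\Hom(L,F)>0,\qquad \Ext^2(F,L)=\Hom(L,F\otimes K)^*=0.
\end{equation}
Complete the evaluation map to a triangle
\begin{equation}
\label{eqn:cone}
L^{\oplus h}\to F\to D\to L^{\oplus h}[1].
\end{equation}
Let $P$ and $Q$ be the kernel and the cokernel of this map. They are the cohomology sheaves of $D$, so there is a second triangle
\begin{equation}
\label{eqn:truncation}
P[1]\to D\to Q\to P[2].
\end{equation}
The sheaf $P$ is torsion-free and $Q$ is a torsion sheaf, so $\Hom(Q,P)=0$. It follows that $D$ belongs to $\fM_X$, and that (\ref{eqn:truncation}) satisfies (\ref{eqn:vanishing}).

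We check that (\ref{eqn:cone}) satisfies (\ref{eqn:vanishing}) too. The complex $R\Hom(L,L)$ is one-dimensional and concentrated in degree $0$, and $\Hom(L,L^{\oplus h})\to\Hom(L,F)$ is bijective. Hence $\Ext^i(L,D)=0$ for $i\le0$. By (\ref{eqn:last}), and because $F$ is a torsion sheaf, $\Ext^i(F,L)=0$ for $i\ne1$. The exact sequence
\[
\Ext^{i-1}(L^{\oplus h},L)\to\Ext^i(D,L)\to\Ext^i(F,L)
\]
then gives $\Ext^i(D,L)=0$ for $i\ne1$.

Both triangles are canonical. By Proposition \ref{prop:triangle}, $D$ is generic, and then so are $P$ and, if it is nonzero, $Q$. The sheaves $P$ and $L^{\oplus h}$ are good, by Lemma \ref{lem:torsionfree} and Example \ref{ex:good}(a). Thus, if $Q$ is zero or good, then $D$ is good and so is $F$. Finally, $Q$ is a proper quotient of $F$ because $h>0$.
\endproof

\section{The birational type of the components}
\label{sec:structure}

We can now prove the results announced in the introduction.

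\subsection{Moduli of complexes}

\begin{thm}
\label{thm:main}
Let $\cM$ be an irreducible component of $\Spl_X$, parametrizing objects of class $v\in K_0(X)$. Assume that $X$ is a weak del Pezzo surface or, more generally, that the generic object of $\cM$ is admissible. Then $\cM$ is of matrix type $n$ for some positive integer $n$ dividing $v$.
\end{thm}

\proof
Let $E$ be the generic object of $\cM$, so that $\kappa(\cG_E)=k(\cM)$. Let $(H^i,\xi_i)$ be its system of nonzero cohomology sheaves and extension classes.

\medskip
{\em Step 1.} We show that this system is generic. For each $i$, choose an irreducible component $\mathfrak Z_i$ of the stack of coherent sheaves which contains $H^i$. Taking a component of a smooth chart, we find an affine variety $S$ and a dominant morphism $S\to\prod\mathfrak Z_i$ whose image contains $(H^i)_i$. Let $\mathcal H^i$ be the corresponding families.

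The finite $\cO(S)$-module $\bigoplus\Ext^2(\mathcal H^i,\mathcal H^{i-1})$ commutes with base change, as it is the top cohomology of a perfect complex. Choose generators $\eta_1,\ldots,\eta_r$. By Lemma \ref{lem:postnikov}, the class $\sum t_j\eta_j$ defines a family of complexes over the irreducible variety $S\times\mathbb A^r$, and $E$ is one of its members. The generic member is a generization of $E$, so it defines the same point of $\Spl_X$.

It follows that every $H^i$ is generic. Moreover $(H^i,\xi_i)$ is the generic point of the vector bundle
\[
W=\bigoplus_i\Ext^2(H^i,H^{i-1})
\]
over the product of the gerbes $\cG_{H^i}$.

\medskip
{\em Step 2.} Let $\cG'$ be the generic gerbe of $W$. Sending a complex to its system defines a morphism $\cG_E\to\cG'$, which is full by Lemma \ref{lem:postnikov}. It is injective on the stabilizer $\Aut(E)=\Gm$, so it is an isomorphism by Lemma \ref{lem:full}.

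The sheaves $H^i$ are good by Theorem \ref{thm:sheaves}. By Lemma \ref{lem:bimodule}, $\cG_E$ is standard and balanced, and $n=g(\cG_E)$ divides the class of every $H^i$. Hence $n$ divides $v$, and Lemma \ref{lem:type} completes the proof.
\endproof

\begin{cor}
\label{cor:rational}
Let $X$ be a weak del Pezzo surface. Every irreducible component of $\Spl_X$ is unirational. It is rational if the class of its objects has divisibility at most $5$, and stably rational if this divisibility divides $420$. The same holds for the components of the moduli spaces of
\begin{itemize}
\item[(a)] stable sheaves of any dimension, for any polarization;
\item[(b)] $\sigma$-stable objects, for any Bridgeland stability condition $\sigma$ for which stability is open in families, such as those of \cite{AB}.
\end{itemize}
\end{cor}

\proof
Combine Theorems \ref{thm:main} and \ref{thm:known}. The spaces in (a) and (b) are open in $\Spl_X$.
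\endproof

The next consequence is valid on every rational surface.

\begin{cor}
\label{cor:picard}
Let $C\subset X$ be an integral curve of arithmetic genus $p$ with $K\cdot C<0$, and let $\delta$ be the divisibility of its class in $\mathrm{Pic}(X)$. The universal Picard variety of degree $d$ over the integral members of $|C|$ is of matrix type $n$ for some divisor $n$ of $\gcd(\delta,d-p+1)$. In particular, it is rational for every $d$ if $\delta\le5$.
\end{cor}

\proof
The line bundles of degree $d$ on integral members of $|C|$ are simple admissible sheaves on $X$ with Euler characteristic $d-p+1$. Since $\mathrm{Pic}^0(X)=0$, they form an irreducible open subset of $\Spl_X$.
\endproof

\begin{ex}
\label{ex:nine}
The admissibility hypothesis cannot be dropped. Let $X$ be the blowup of $\PP^2$ at nine general points. The system $|-K|$ consists of a single smooth curve $C$ of genus one, and $K\cdot C=0$. The line bundles of a given degree on $C$ form an irreducible component of $\Spl_X$ which is a curve of genus one. Hence, among the blowups of the plane at general points, the del Pezzo surfaces are exactly those for which all components of $\Spl_X$ are unirational.
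\end{ex}

\subsection{Brill--Noether loci} \

\vspace{3mm}

\noindent
Let $\Spl^\circ_X\subset\Spl_X$ be the open subspace of simple sheaves without zero-dimensional subsheaves, and put
\[
B^\ell=\{E\in\Spl_X^\circ\mid h^0(E)\ge\ell\}.
\]
The Brill--Noether loci in the moduli spaces of stable sheaves of dimension one or two are open subsets of $B^\ell$. The generic point of a component of $B^\ell$ is usually not a generic object. We show that it has a presentation by generic objects, namely its maximal Cohen--Macaulay approximation in the spirit of \cite{AuBu}.

\begin{thm}
\label{thm:BN}
Let $X$ be a del Pezzo surface, let $\cM$ be an irreducible component of $B^\ell$, and let $E$ be the sheaf at its generic point. Then $\cM$ is of matrix type $n$ for some $n$ dividing both $h^0(E)$ and the class of $E$ in $K_0(X)$. In particular, $\cM$ is unirational, and it is rational if this class has divisibility at most $5$ or if $1\le h^0(E)\le5$.
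\end{thm}

\proof
For a sheaf $F$ put $\Gamma(F)=\bigoplus_{j\in\ZZ}H^0(F\otimes K^{-j})$. This is a graded module over the anticanonical ring $R=\Gamma(\cO_X)$. We have $H^1(K^j)=0$ for all $j$, by Kodaira vanishing, Serre duality and the rationality of $X$.

\medskip
{\em Step 1.} We construct the presentation. Since $E$ has no zero-dimensional subsheaf, $\Gamma(E)$ is finitely generated. A minimal system of homogeneous generators gives an exact sequence
\begin{equation}
\label{eqn:presentation}
0\to P\to A\to E\to0,
\end{equation}
where $A$ is a sum of powers of $K$ and $\Gamma(A)\to\Gamma(E)$ is onto. If $P=0$, then $E$ is a line bundle and $\cM$ is a point, so we assume $P\ne0$. The sheaf $P$ is locally free, because $E$ has positive depth at all closed points, and
\begin{equation}
\label{eqn:acm}
H^1(P\otimes K^j)=0\quad\text{for all } j\in\ZZ.
\end{equation}
By the uniqueness of minimal free covers, every isomorphism between two such sheaves $E$ lifts to an isomorphism of the sequences (\ref{eqn:presentation}). The lifts of the identity form the group $1+\Hom(A,P)$. It is unipotent, because $\Gamma(P)\subset R_+\Gamma(A)$.

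\medskip
{\em Step 2.} We show that the presentation is generic. The bundles $P'$ satisfying (\ref{eqn:acm}) form an open substack $\mathfrak A\subset\fM_X$, since in a bounded family only finitely many $j$ need to be tested. For such bundles $\Ext^1(P',A)=0$ by duality. By cohomology and base change, the spaces $\Hom(P',A)$ form a vector bundle over $\mathfrak A\times B\Aut(A)$, and $h^0(P')$ is locally constant on $\mathfrak A$.

Let $\mathfrak P$ be the open substack of this vector bundle where $P'\to A$ is injective with simple cokernel $E'$. Then $E'$ belongs to $\Spl_X^\circ$, the map $\Gamma(A)\to\Gamma(E')$ is onto, and
\[
h^0(E')=h^0(A)-h^0(P')
\]
is locally constant on $\mathfrak P$.

Let $\xi$ be the point of $\mathfrak P$ given by (\ref{eqn:presentation}), and let $\xi'$ be a generization of it. The cokernel $E'$ at $\xi'$ is a generization of $E$ lying in $B^\ell$, so it defines the same point as $E$. In particular the minimal generators of $\Gamma(E')$ have the same degrees as those of $\Gamma(E)$, and the cover $\Gamma(A)\to\Gamma(E')$ is minimal. By Step 1, $\xi'=\xi$. Thus $\xi$ is a generic point of $\mathfrak P$. It follows that $P$ is generic, and that $\cG_\xi$ is the generic gerbe of the bundle $\Hom(P,A)$ over $\cG_P\boxtimes\cG_A$.

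\medskip
{\em Step 3.} The bundles $P$ and $A$ are good, by Lemma \ref{lem:torsionfree} and Example \ref{ex:good}(a). By Lemma \ref{lem:bimodule}, $\cG_\xi$ is standard and balanced, and $n=g(\cG_\xi)$ divides $g(P)$ and $g(A)$. By Step 1 and Lemma \ref{lem:full}, the gerbes $\cG_\xi$ and $\cG_E$ have the same reductive quotient, and their dimensions differ by $\dim\Hom(A,P)$. This number is divisible by $n^2$, by Lemma \ref{lem:bimodule}(b). Hence $\cG_E$ is standard and balanced, and $k(\cM)=\kappa(\cG_E)$ is of matrix type $n$ by Lemma \ref{lem:type}.

Finally, $n$ divides the classes of $A$ and $P$ by Lemma \ref{lem:bimodule}(a). It divides $h^0(A)$ and $h^0(P)$ by (\ref{eqn:rank}), since these are ranks of linear bundles. Therefore it divides the class of $E$ and $h^0(E)=h^0(A)-h^0(P)$. The last assertion follows from Theorem \ref{thm:known}.
\endproof

\end{document}
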